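# Multicasting in Arbitrary Noncoherent Wireless Networks: The Minimum Energy per Bit up to Logarithmic Factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum energy per bit for multicasting over a Rayleigh fading network in which no node knows the channel states. Earlier work determined its order for random and regular node placements, but only within a factor $k-1$ for a general network of $k$ nodes.

We first prove a converse for arbitrary gains and arbitrary interactive codes. Up to a logarithmic factor, the sum of the gains across a cut, which appears in the cut-set bound, can be replaced by their Euclidean norm. We then show that the resulting linear program gives the minimum energy per bit within a polylogarithmic factor for every planar placement of bounded local density, every destination set and every path loss exponent $\alpha>3$. We also find the exact order of the gain from $N$ cooperating receivers. Finally, when the gains have polynomial range, the worst-case loss of decode-and-forward is $\sqrt k$ up to logarithmic factors.

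## I. Introduction

### A. Prior Work

Jain, Kulkarni and Verdú [1] asked how much energy is needed per bit to multicast over a fading network with unlimited bandwidth. They compared a converse based on an *effective network radius* with a flooding algorithm. The two agree within constant or polylogarithmic factors for dense random, extended random and regular networks. They noted that the converse can be arbitrarily weak for other networks. In [2] they gave a linear programming converse for arbitrary networks and showed that decode-and-forward broadcasts within a factor $k-1$ of it.

The difficulty is cooperation among receivers. A receiver with $N$ antennas needs $N$ times less energy than a receiver with one, even without channel state information [3]. The cut-set bound grants this gain to any $N$ nodes, whereas decode-and-forward obtains none of it. Fawaz and Médard [4] met this gap in the three-node network and asked whether such virtual antenna gains are available in the wideband regime.

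Hierarchical cooperation [5] and its version for arbitrary placements [6] concern throughput with known channel states. A square-root law in the number of antennas is known for centralized noncoherent reception with a growing but restricted bandwidth [7]. Here the bandwidth is unrestricted, and the square root comes from the cost of cooperation.

Our converse borrows several ideas. The cut-set bound for the Gaussian relay channel was improved in [8], and by reverse hypercontractivity in [9]; see also [10], [11]. The difficulty of locating a rare weak signal with little communication, and the product structure of a protocol's transcript, are used in distributed statistics [12], [13]. We also use Maurey's sampling method for sparse approximation.

### B. Summary of Results

Let $g_{ij}$ be the gain from node $i$ to node $j$, and let $\mathbf g_{iT}=(g_{ij})_{j\in T}$. A *cut* is a partition $(S,T)$ of the nodes with the source in $S$ and at least one destination in $T$. Our results are expressed through the linear program

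$$
\Phi=\min\Big\{\sum_i e_i\;:\;e_i\ge0,\ \ \sum_{i\in S}e_i\|\mathbf g_{iT}\|_2\ge1\ \text{ for every cut }(S,T)\Big\}.\tag{1}
$$

The cut-set bound is the same program with $\|\cdot\|_1$ in place of $\|\cdot\|_2$.

- *Arbitrary networks.* The minimum energy per bit is at least $\Phi$ divided by a logarithm (Theorem 1).
- *Planar networks.* For $\alpha>3$ and bounded local density, it is at most $\Phi$ times a polylogarithm (Theorem 2). This is the main result.
- *A distant cluster.* If $N$ neighboring receivers hear the source with a small gain $g$, cooperation saves a factor of exact order $\sqrt{N\min\{N,\ln(1/g)\}}$. With channel state information at the receivers, it saves a factor of order $N$ (Theorem 3).
- *Decode-and-forward.* It is always within a factor $\sqrt k$ of optimal, up to logarithms, and the exponent $1/2$ cannot be lowered (Theorem 4).

Section II gives the model, Section III the converse, and Section IV the cooperative scheme. Sections V and VI apply them. Section VII describes what remains open.

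## II. System Model

### A. Channel Model

We use the channel of [1] with Rayleigh fading. There are $k\ge2$ nodes, and node 1 is the source. At time $t$, node $j$ receives

$$
y_{j,t}=\sum_{i}h_{ij,t}x_{i,t}+z_{j,t},\qquad h_{ij,t}\sim\mathcal{CN}(0,g_{ij}),\quad z_{j,t}\sim\mathcal{CN}(0,1).
$$

Energy is thus measured in units of $N_0$. All fading coefficients and noises are independent, and no node observes them. The gains are known and satisfy $g_{ii}=0$ and $g_{ij}\le\bar g$.

### B. Problem Setup

The source holds one of $M$ equiprobable messages. Each input $x_{i,t}$ is an arbitrary function of the past outputs at node $i$ and, at the source, of the message. The block length is unrestricted. An error occurs if some node of the destination set $\mathcal R$ decodes incorrectly, and $P_e$ is its probability.

Let $E_i=\mathbb E\sum_t|x_{i,t}|^2$ and $E=\sum_iE_i$. The minimum energy per bit ${E_b}_{\min}$ is the infimum of the values of $E/\log_2M$ attainable as $M\to\infty$ and $P_e\to0$. We assume that (1) is feasible and put

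$$
\Lambda_0=6k^2\bar g\,\Phi .
$$

The cut $S=\{1\}$ gives $\bar g\Phi\ge k^{-1/2}$, so $\Lambda_0\ge\max\{k,3\}$.

A communication task *costs at most* $\gamma$ if the following holds for every $\eta>0$ and all large $n$: on any inputs, $n$ instances can be completed with energy at most $(\gamma+\eta)n$ and error probability at most $\eta$. Tasks are run at disjoint times, so their costs add. We use two known facts.

- **(F1)** The minimum energy per bit of a single link of gain $g$ is $(\ln2)/g$ [3]. The same transmission serves all receivers of larger gain, whose channels can be degraded to this one.
- **(F2)** Consider noiseless hyperedges, each with one tail, a set of heads and a rate. Suppose that, for every cut, the hyperedges with tail in $S$ and some head in $T$ have total rate at least 1. Then network coding achieves every multicast rate below 1 [14], [15].

## III. A Lower Bound on the Minimum Energy per Bit

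**Theorem 1.** *Let $\Lambda\ge\max\{k,3\}$ and $L=\ln\Lambda$. Every code satisfies, for every cut $(S,T)$,*

$$
\Big(\frac23-P_e\Big)\ln M\le41\sum_{i\in S}E_i\Big(\sqrt L\,\|\mathbf g_{iT}\|_2+L\|\mathbf g_{iT}\|_\infty\Big)+\frac{2k^2\bar g}{\Lambda}E+\ln2.\tag{2}
$$

*Consequently,*

$$
{E_b}_{\min}\ge\frac{\Phi}{360\ln\Lambda_0}.\tag{3}
$$

The idea is the following. Beating the Euclidean norm requires pulses so rare that the position of each carries many bits. We compare the code with an experiment in which decoy pulses occur at random, with a probability polynomially small in $\Lambda$. Marking a true pulse among the decoys takes only $O(L)$ nats. The receivers cannot expose the decoys, because they can afford to compare their observations in only a small fraction of the time slots.

Lemma 1 constructs the decoys. Fix a cut, let $\epsilon=1/\Lambda$, and define

$$
\omega_i=\frac{\|\mathbf g_{iT}\|_2}{\sqrt L}+\|\mathbf g_{iT}\|_\infty,\qquad i\in S .
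$$

A *pattern* $w$ is a vector of nonnegative integers indexed by the nodes $i\in S$ with $\omega_i>0$, and $|w|=\sum_iw_i$. Let $p_u$ denote the density of $\mathcal{CN}(0,\frac12+u)$.

**Lemma 1.** *There are a distribution $\pi$ on patterns, with $\pi(w)=\Lambda^{-22|w|}$ for $w\ne0$, and probability densities $q_{j,w}$ on $\mathbb C$, $j\in T$, with the following properties. Write $\hat q_{j,w}=q_{j,w}$ for $w\ne0$ and $\hat q_{j,0}=p_0$.*

*(a) Fix patterns $\hat w_1,\dots,\hat w_n$. Let $W_t=\hat w_t$ if $\hat w_t\ne0$, and draw $W_t$ independently from $\pi$ otherwise. For every bounded $f\ge0$ on $\mathbb C^n$,*

$$
\mathbb E\ln\int f\prod_tq_{j,W_t}\ \ge\ (1+\epsilon)\ln\int f^{1/(1+\epsilon)}\prod_t\hat q_{j,\hat w_t}.
$$

*(b) Given powers $s_i\ge0$, $i\in S$, let $u_j=\sum_ig_{ij}s_i$ and $a=\sum_is_i\omega_i$. If the entries of $\hat w$ are independent Poisson variables with means $s_i\omega_i$, then*

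$$
\sum_{j\in T}\mathbb E\,D(p_{u_j}\|\hat q_{j,\hat w})\le(9L+5)\,a .
$$

*Proof:* Appendix A.

*Proof of Theorem 1:* Fix a destination $d\in T$.

*Step 1: A transcript that separates the receivers.* Split each noise into independent parts, $z_{j,t}=z^0_{j,t}+\sum_{i\in T}z_{ij,t}$. The first has variance $1/2$ and the others have variance $\sigma=1/(2|T|)$. Put

$$
v_{j,t}=\sum_{i\in S}h_{ij,t}x_{i,t}+z^0_{j,t},\qquad y_{ij,t}=h_{ij,t}x_{i,t}+z_{ij,t}\quad(i\in T),
$$

so that $y_{j,t}=v_{j,t}+\sum_{i\in T}y_{ij,t}$.

The *transcript* $\tau$ consists of all the $y_{ij,t}$ and the decision of node $d$. Let $\Theta$ consist of the message and all $h_{ij,t}$ and $z^0_{j,t}$ with $i,j\in S$. For $i\in S$, the power $s_{i,t}=|x_{i,t}|^2$ is a function of $\Theta$ and the transcript before time $t$. So is $u_{j,t}=\sum_{i\in S}g_{ij}s_{i,t}$.

By the chain rule, the density of $((v_j)_{j\in T},\tau)$ given $\Theta$ is

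$$
\prod_{j\in T}\mathbf p_j(v_j)\,f_j(v_j,\tau),\qquad \mathbf p_j(v_j)=\prod_tp_{u_{j,t}}(v_{j,t}).
$$

Here $f_j$ is the product over $t$ and $l$ of the $\mathcal{CN}(0,\sigma+g_{jl}|x_{j,t}|^2)$ density at $y_{jl,t}$, with $x_{j,t}$ computed from $(v_j,\tau)$ by the code. For $j=d$ it also contains the indicator that the recorded decision agrees with the decoder. Each $f_j$ is bounded and does not depend on $\Theta$.

Hence $P(\tau|\Theta)=\prod_jP_j$, where $P_j=\int\mathbf p_jf_j\,dv_j$. Given $(\Theta,\tau)$, the vector $v_j$ has density $\nu_j=\mathbf p_jf_j/P_j$, and

$$
\ln P_j=\mathbb E_{\nu_j}\ln f_j-D(\nu_j\|\mathbf p_j).\tag{4}
$$

*Step 2: What the transcript reveals.* Let $f^0=\prod_jf_j^0$ be the density of $\tau$ when all nodes of $T$ are silent and the decision is uniformly random. By (4),

$$
\sum_{j\in T}\mathbb E\,D(\nu_j\|\mathbf p_j)=\sum_{j\in T}\mathbb E\ln\frac{f_j}{f_j^0}-\mathbb E\ln\frac{P(\tau|\Theta)}{f^0(\tau)}\le2k^2\bar gE+\ln M.\tag{5}
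$$

The subtracted term is a divergence and so is nonnegative. The other term is bounded using $D(\mathcal{CN}(0,\sigma+c)\|\mathcal{CN}(0,\sigma))\le c/\sigma\le2kc$.

*Step 3: A reference experiment.* Draw patterns $W_t$ independently from $\pi$, draw $v_{j,t}$ from $q_{j,W_t}$, and let the nodes of $T$ run their code. The transcript then has density

$$
Q(\tau)=\sum_{w^n}\pi^n(w^n)\prod_{j\in T}\int f_j\prod_tq_{j,w_t}\,dv_j .
$$

This does not depend on $\Theta$, so

$$
I(\Theta;\tau)\le\mathbb E\ln\frac{P(\tau|\Theta)}{Q(\tau)}.\tag{6}
$$

Return to the true experiment. For each $t$, draw a Poisson pattern $\hat w_t$ from the powers $s_{i,t}$ as in Lemma 1(b), using fresh randomness. Let $\hat{\mathbf q}_j=\prod_t\hat q_{j,\hat w_t}$.

We apply the Gibbs inequality $\ln\mathbb E_\mu F\ge\mathbb E_\nu\ln F-D(\nu\|\mu)$ twice. First apply it to the sum over $w^n$, taking for $\nu$ the law of $W^n$ in Lemma 1(a). Its divergence from $\pi^n$ is $22L\sum_t|\hat w_t|$. Then use Lemma 1(a) for each $j$, and apply the Gibbs inequality to its right side with $\nu=\nu_j$. This gives

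$$
\ln Q(\tau)\ge-22L\sum_t|\hat w_t|+\sum_{j\in T}\Big(\mathbb E_{\nu_j}\ln f_j-(1+\epsilon)D(\nu_j\|\hat{\mathbf q}_j)\Big).
$$

Subtracting this from the sum of (4) over $j$,

$$
\ln\frac{P(\tau|\Theta)}{Q(\tau)}\le22L\sum_t|\hat w_t|+\epsilon\sum_{j\in T}D(\nu_j\|\mathbf p_j)+(1+\epsilon)\sum_{j\in T}\mathbb E_{\nu_j}\ln\frac{\mathbf p_j}{\hat{\mathbf q}_j}.\tag{7}
$$

*Step 4: Averaging.* Let $B=\sum_{i\in S}E_i\omega_i$, so that $\mathbb E\sum_t|\hat w_t|=B$. Given the past and $\hat w_t$, the variable $v_{j,t}$ has density $p_{u_{j,t}}$. The last sum in (7) therefore has expectation

$$
\sum_t\sum_{j\in T}\mathbb E\,D(p_{u_{j,t}}\|\hat q_{j,\hat w_t})\le(9L+5)B
$$

by Lemma 1(b). Since $\epsilon\le1/3$ and $L\ge1$, inequalities (5)–(7) give

$$
I(\Theta;\tau)\le41LB+\frac{2k^2\bar g}{\Lambda}E+\frac13\ln M .
$$

Fano's inequality gives $I(\Theta;\tau)\ge(1-P_e)\ln M-\ln2$, and (2) follows.

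To obtain (3), take codes with $M\to\infty$, $P_e\to0$ and $E_i/\ln M\to e_i$. We may assume $\sum_ie_i\le\Phi$, since otherwise (3) is immediate. With $\Lambda=\Lambda_0$, inequality (2) yields

$$
\frac13\le82\ln\Lambda_0\sum_{i\in S}e_i\|\mathbf g_{iT}\|_2
$$

for every cut. Thus $(246\ln\Lambda_0)\,e_i$ is feasible in (1). The energy per bit is $(\ln2)\sum_ie_i$, and $246/\ln2<360$. ∎

*Remark 1:* The left side of the constraint in (1) is a submodular function of $S$. Hence $\Phi$ can be computed to any accuracy in polynomial time by the ellipsoid method [16].

## IV. Cooperative Listening

*1) Description of the algorithm:* A node $i$ sends to a node $r$, called the *head*, with the help of a set $P\ni r$ of $m$ *listeners*. Suppose that $g_{ij}\ge g$ for all $j\in P\setminus\{i\}$. To send one of $J$ symbols, the nodes proceed as follows.

1. Node $i$ transmits a pulse of energy $s/g$ in one of $J$ slots.
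2. For each slot, listener $j$ records the bit $\mathbf 1\{|y_j|^2>1\}$. If $i$ is itself a listener, it records 1 in the slot of the pulse and 0 elsewhere.
3. For each slot, the sum of the $m$ bits is delivered to the head.
4. The head chooses the slot with the largest sum.

An outer code is used on the resulting $J$-ary channel.

*2) Energy consumption:* Let $\gamma$ be the cost of delivering to the head the sum of one bit from each listener.

**Lemma 2.** *If $2\le J\le e^{m/144}$, sending one bit from $i$ to $r$ costs at most*

$$
\frac{34}{g\sqrt{m\ln J}}+4J\gamma.\tag{8}
$$

*For every $m\ge1$, it costs at most $50\big(\frac1{g\sqrt m}+\gamma\big)$.*

*Proof:* Take $s=12\sqrt{(\ln J)/m}\le1$. A listener other than $i$ records 1 with probability $e^{-1}$ in an empty slot. In the slot of the pulse, it does so with probability at least $e^{-1/(1+s)}\ge e^{-1}+s/6$.

By Hoeffding's inequality, a given empty slot ties or beats the correct one with probability at most $e^{-ms^2/36}=J^{-4}$. The symbol error probability is therefore at most $1/8$. By Fano's inequality, the $J$-ary channel has capacity at least $\frac14\log_2J$. Each use costs $s/g+J\gamma$, which gives (8).

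For the second claim, take $J=2$ if $m\ge100$, and use (F1) otherwise. ∎

## V. Planar Networks

### A. Path Loss Model

The nodes lie in the plane, and $g_{ij}=g(r_{ij})$, where $r_{ij}$ is their distance. As in [1], the function $g$ is nonincreasing, $g(0)\le\bar g$, and $g(r)=r^{-\alpha}$ for $r\ge r_0$. We choose units so that $r_0=1$.

Let $K$ be the largest number of nodes in a half-open unit square, and let $\Delta$ be 2 plus the diameter of the network. If the nodes are at least $r_0$ apart, then $K\le4$. In the extended random networks of [1], $K=O(\log k)$ with high probability. A pure power law is covered by taking the minimum distance as the unit of length.

### B. Arbitrary Placements

**Theorem 2.** *Let $\alpha>3$. There are constants $c,C>0$, depending only on $\alpha$ and $\bar g$, such that for every placement of the nodes and every destination set,*

$$
\frac{c}{\ln(k\Delta)}\,\Phi\ \le\ {E_b}_{\min}\ \le\ C\,K^{3/2}(\ln k)^{3+\frac6{\alpha-3}}(\ln\Delta)\,\Phi .
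$$

The scheme needs listeners whose bits can be summed cheaply. Lemma 3 shows that every square contains such a set, however its nodes are arranged. Define

$$
b=\lceil\log_2(k+1)\rceil,\qquad F=\big\lceil(300b)^{1/(\alpha-3)}\big\rceil,\qquad A=2^{\alpha+2}\max\{K^{3/2},\,50bF^3\}.
$$

A *cell of level* $\ell\ge0$ is a half-open square of the grid with side $F^\ell$. We identify a cell with the set of nodes in it.

**Lemma 3.** *For every cell $U$ of side $D$ and every real $m>0$, there is a set $P\subseteq U$ with $|U\setminus P|<m$ that is either empty or has the following properties. It has at least $m/2$ nodes, and it has a head for which each of these tasks costs at most $AD^\alpha/\sqrt m$:*

1. *delivering to the head the sum of one bit from each node of $P$;*
2. *sending one bit from the head to all nodes of $P$.*

*Proof:* Appendix B.

*Proof of Theorem 2:*

*Proof of converse.* Every gain between distinct nodes is at least $\Delta^{-\alpha}$. So $e_1=\Delta^\alpha$, with all other $e_i=0$, is feasible in (1). Thus $\ln\Lambda_0=O(\ln(k\Delta))$, and (3) applies.

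*Proof of achievability.* For each node $i$, let $\mathcal U_i$ consist of the cell containing $i$ and its eight neighbors, at each level $0\le\ell\le\lceil\log_F\Delta\rceil$. Write $D_U$ for the side of a cell $U$.

For each $U\in\mathcal U_i$ and each power of two $m\le k$, let $P(U,m)$ be the set given by Lemma 3. If it is nonempty, create a hyperedge from $i$ to $P(U,m)$. To operate it, node $i$ sends to the head by cooperative listening, and the head sends to the rest of the set. Every listener is within distance $3D_U$ of $i$. By Lemmas 2 and 3, the hyperedge costs at most

$$
50\Big(\frac{\sqrt2\,(3D_U)^\alpha}{\sqrt m}+\frac{AD_U^\alpha}{\sqrt m}\Big)+\frac{AD_U^\alpha}{\sqrt m}\le\frac{C'AD_U^\alpha}{\sqrt m}\tag{9}
$$

per bit, where $C'$ depends only on $\alpha$. Let $(e_i)$ be optimal in (1), and give the hyperedge the rate

$$
\sqrt2\,\bar gF^\alpha\,e_i\sqrt m\,D_U^{-\alpha}.\tag{10}
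$$

Fix a cut and a node $i\in S$. For $j\in T$, let $\ell\ge0$ be the least level with $r_{ij}\le F^\ell$. Then $j$ lies in a cell $U\in\mathcal U_i$ of that level, and $g_{ij}\le\bar gF^\alpha D_U^{-\alpha}$. By the triangle inequality,

$$
\|\mathbf g_{iT}\|_2\le\bar gF^\alpha\sum_{U\in\mathcal U_i}D_U^{-\alpha}\sqrt{|U\cap T|}.\tag{11}
$$

For each $U$ that meets $T$, take the largest power of two $m\le|U\cap T|$. The set $P(U,m)$ omits fewer than $m$ nodes of $U$, so it meets $T$. Its hyperedge therefore crosses the cut, and $\sqrt{2m}\ge\sqrt{|U\cap T|}$.

By (10) and (11), the crossing hyperedges with tail $i$ have total rate at least $e_i\|\mathbf g_{iT}\|_2$. Hence every cut has rate at least 1, and (F2) applies.

Each node is the tail of $O(\ln k\ln\Delta)$ hyperedges. By (9) and (10), the total energy per bit is $O(AF^\alpha\ln k\ln\Delta)\,\Phi$. Substituting $A$ and $F$ completes the proof. ∎

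*Remark 2:* Take two square unit grids of $k/2$ nodes each, at a distance $D\ge\sqrt k$ that is polynomial in $k$, and let all nodes be destinations. The single-node cuts and the cut between the grids bound $\Phi$ from below. Giving constant energy to each node and $O(D^\alpha/\sqrt k)$ to the source bounds it from above. The result is $\Phi=\Theta(k+D^\alpha/\sqrt k)$, which is the minimum energy per bit up to logarithms. The cut-set bound gives only $\Theta(k+D^\alpha/k)$, while decode-and-forward needs $\Omega(D^\alpha)$.

## VI. Receiver Cooperation and Decode-and-Forward

A *cluster network* has a source and $N$ destinations. The gain between two destinations is 1, and the gain between the source and each destination is $g$. The next result shows that the term $\sqrt L\,\|\mathbf g_{iT}\|_2$ in (2) is sharp, including its logarithm.

**Theorem 3.** *For a cluster network with $N\ge100$ and $g\le N^{-4}$,*

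$$
{E_b}_{\min}=\Theta\left(\frac1{g\sqrt{N\min\{N,\ln(1/g)\}}}\right),
$$

*with absolute constants. If each receiver knows its incoming fading coefficients, the minimum energy per bit is $\Theta(1/(gN))$.*

*Proof:*

*Proof of converse.* The ordinary cut-set bound [17] with $S=\{1\}$ gives the lower bound $(\ln2)/(gN)$, with or without channel state information at the receivers. It remains to treat the case $\ln(1/g)\le N$ without that information.

Let $e$ be the limit of $E/\ln M$ for a sequence of reliable codes. We may assume $e\le1/g$. Apply (2) with $S=\{1\}$ and $\Lambda=6k^2/g$, so that $L\le2\ln(1/g)\le2N$. This gives

$$
\frac13\le41\,e\,g\,(\sqrt{NL}+L)=O\big(e\,g\sqrt{N\ln(1/g)}\big).
$$

*Proof of achievability.* Use all the destinations as listeners. By (F1), summation costs $\gamma\le N$, and the head can inform the others at cost $\ln2$. Apply (8) with

$$
J=\big\lfloor\min\{g^{-1/4},e^{N/144}\}\big\rfloor\ge2 .
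$$

Then $\ln J=\Theta(\min\{N,\ln(1/g)\})$ and $J\gamma\le g^{-1/2}\le1/(gN)$, which gives the first claim.

With channel state information, the source sends $\pm4/\sqrt{gN}$, and each listener records the sign of $\mathrm{Re}(\bar h y)$. With $s=16/N$, this sign is correct with probability

$$
\frac12\Big(1+\sqrt{\frac s{1+s}}\Big)\ge\frac12+\sqrt{\frac2N}.
$$

By Hoeffding's inequality, the majority is wrong with probability at most $e^{-4}$. An outer code then gives cost $O(1/(gN)+N)=O(1/(gN))$. ∎

Let ${E_b}_{\mathrm{DF}}$ be the minimum energy per bit of *decode-and-forward* schemes. By this we mean schemes that send packets at disjoint times, where each intended receiver decodes a packet on its own and nodes may code across packets.

**Theorem 4.** *For arbitrary gains and any destination set,*

$$
{E_b}_{\mathrm{DF}}\le3\sqrt{k\ln\Lambda_0}\;\Phi\le1080\sqrt k\,(\ln\Lambda_0)^{3/2}\,{E_b}_{\min}.
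$$

*There are networks with $\Lambda_0$ polynomial in $k$ for which ${E_b}_{\mathrm{DF}}/{E_b}_{\min}=\Omega(\sqrt{k\ln k})$.*

*Proof:* Let $(e_i)$ be optimal in (1), and ignore all gains below $g_0=1/(2\sqrt k\,\Phi)$. For a node $i$, list its remaining gains as $g_1\ge\dots\ge g_n$. Put $\rho_p=(\sum_{l\ge p}g_l^2)^{1/2}$ and $\rho_{n+1}=0$. Create a hyperedge from $i$ to its $p$ strongest receivers, with rate $2e_i(\rho_p-\rho_{p+1})$.

For any cut with $i\in S$, the rates of the crossing hyperedges telescope to at least $2e_i(\|\mathbf g_{iT}\|_2-\sqrt k\,g_0)$. Summing over $i\in S$ gives at least 1, so (F2) applies.

By (F1) and $\rho_p-\rho_{p+1}\le g_p^2/\rho_p$, node $i$ spends at most $(2\ln2)\,e_i\sum_pg_p/\rho_p$. Moreover,

$$
\sum_p\frac{g_p^2}{\rho_p^2}=1+\sum_{p<n}\Big(1-\frac{\rho_{p+1}^2}{\rho_p^2}\Big)\le1+\ln\frac{k\bar g^2}{g_0^2}\le3\ln\Lambda_0 .
$$

The Cauchy–Schwarz inequality gives the first bound, and (3) gives the second.

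For the last claim, take the cluster network with $g=N^{-4}$. The source must emit at least one packet bit per message bit, and each costs at least $(\ln2)/g$ by (F1). Now apply Theorem 3. ∎

## VII. Discussion and Conclusion

For $\alpha>3$ and bounded local density, program (1) answers the question of [1] for every placement and destination set, up to logarithmic factors. Two guides that work well for the networks of [1] fail in general. The cut-set bound can be too low, and decode-and-forward too costly, each by a factor polynomial in the number of nodes.

Theorem 3 also answers the question of [4] for large clusters. Virtual antenna gains do exist in the wideband regime. The full gain, however, requires local links that are exponentially stronger than the distant link. Channel state information at the receivers, which saves no energy on a single link, can save a polynomial factor in a network.

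The characterization is not complete. Theorems 1, 3 and 4 make no assumption on the path loss exponent, but Theorem 2 needs $\alpha>3$, because summation must become cheaper at smaller scales. We do not know the order of ${E_b}_{\min}$ for general placements when $2<\alpha\le3$, or when $K$ is polynomially large. The converse also uses the Rayleigh distribution, whereas [1] allows any circularly symmetric fading.

## Appendix A: Proof of Lemma 1

*Construction.* Let $\hat u_j=\sum_iw_ig_{ij}/\omega_i$. Since $g_{ij}\le\omega_i$, we have $\hat u_j\le|w|$. For $w\ne0$,

$$
\frac1{3|w|}\le\frac{p_{\hat u_j}(v)}{p_0(v)}\le e^{2|v|^2}.\tag{12}
$$

Let $q_{j,w}$ be the probability density proportional to $\min\{p_{\hat u_j},\Lambda^{5|w|}p_0\}$. The integral of this minimum lies between $1/(3|w|)$ and 1. Hence

$$
R_w^{-1}\le q_{j,w}/p_0\le R_w,\qquad R_w=\Lambda^{6|w|}.
$$

At most $k^m\le\Lambda^m$ patterns have $|w|=m$. Therefore

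$$
\mu:=\sum_{w\ne0}\pi(w)R_w^3\le\sum_{m\ge1}\Lambda^{-3m}\le\frac\epsilon8 .
$$

Give the remaining probability to $w=0$, and define $q_{j,0}$ by

$$
\pi(0)\,q_{j,0}=p_0-\sum_{w\ne0}\pi(w)\,q_{j,w}\ \ge\ (1-\mu)\,p_0 .
$$

*Part (a).* Let $\beta=1/(1+\epsilon)\ge1/2$, and consider first $n=1$. If $\hat w_1\ne0$, the claim is Jensen's inequality. Otherwise, normalize $f$ so that $\int p_0f=1$, and put

$$
a_w=\int q_{j,w}f,\qquad\delta=\int p_0|f-1| .
$$

Then $\sum_w\pi(w)a_w=1$. For $w\ne0$, we have $a_w\ge1/R_w$ and $|a_w-1|\le R_w\delta$. It follows that $\pi(0)|a_0-1|\le\mu\delta$, and also $\pi(0)a_0\ge1-\mu$. Using

$$
z-1-\ln z\le(z-1)^2/z,\tag{13}
$$

we obtain

$$
-\sum_w\pi(w)\ln a_w\le\sum_w\pi(w)\frac{(a_w-1)^2}{a_w}\le\mu\delta^2+\frac{\mu^2\delta^2}{1-\mu}\le\frac{\epsilon\delta^2}4 .
$$

On the other hand, the Rényi divergence $D_\beta$ is nondecreasing in $\beta$. Therefore

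$$
-\frac1\beta\ln\int p_0f^\beta=\epsilon D_\beta(fp_0\|p_0)\ge-2\epsilon\ln\int p_0\sqrt f\ge\epsilon\int p_0(\sqrt f-1)^2\ge\frac{\epsilon\delta^2}4,
$$

where the last step is Cauchy–Schwarz. This proves the case $n=1$.

For $n>1$ we use the standard tensorization argument [11]. Let

$$
G(v_1)=\int f(v_1,\cdot)\prod_{t\ge2}q_{j,W_t}.
$$

Apply the case $n=1$ with $W_2,\dots,W_n$ fixed, and then the convexity of $\varphi\mapsto\ln\int\hat q_{j,\hat w_1}e^\varphi$. This gives

$$
\mathbb E\ln\int q_{j,W_1}G\ge\frac1\beta\,\mathbb E\ln\int\hat q_{j,\hat w_1}G^\beta\ge\frac1\beta\ln\int\hat q_{j,\hat w_1}\,e^{\beta\,\mathbb E\ln G}.
$$

By induction, $e^{\beta\mathbb E\ln G(v_1)}\ge\int f(v_1,\cdot)^\beta\prod_{t\ge2}\hat q_{j,\hat w_t}$, which completes part (a).

*Part (b).* Fix $j$ and a pattern $w$, and write $u=u_j$ and $\hat u=\hat u_j$. Inequality (13) with $z=(1+2u)/(1+2\hat u)$ gives

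$$
D(p_u\|p_{\hat u})\le4(u-\hat u)^2 .
$$

If $w=0$, then $\hat q_{j,w}=p_{\hat u}$. If $w\ne0$, then (12) gives $\ln(p_{\hat u}/q_{j,w})\le(2|v|^2-5L|w|)_+$. Under $p_u$, the variable $2|v|^2$ is exponential with mean $1+2u$. So the expectation of this bound is

$$
(1+2u)\exp\Big(-\frac{5L|w|}{1+2u}\Big).
$$

If $u\le2|w|$, this is at most $5|w|/\Lambda$. If $u>2|w|$, then $u>2$ and $\hat u<u/2$, so it is at most $1+2u\le5(u-\hat u)^2$. In every case,

$$
D(p_u\|\hat q_{j,w})\le9(u-\hat u)^2+5|w|/\Lambda.\tag{14}
$$

For the Poisson pattern, $\mathbb E|\hat w|=a$ and $\mathbb E\hat u_j=u_j$. Also, since $\omega_i\ge\|\mathbf g_{iT}\|_2/\sqrt L$,

$$
\sum_{j\in T}\operatorname{Var}\hat u_j=\sum_i\frac{s_i\|\mathbf g_{iT}\|_2^2}{\omega_i}\le La .
$$

Average (14), sum over $j\in T$, and use $|T|\le\Lambda$. ∎

## Appendix B: Proof of Lemma 3

We use induction on the level of $U$.

*Level zero.* If $|U|<m$, take $P=\emptyset$. Otherwise take $P=U$ with any head, and note that $m\le K$. All gains within $U$ are at least $2^{-\alpha/2}$. By (F1), each task costs at most $2^{\alpha/2}K\le A/\sqrt m$.

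*Higher levels.* Apply the lemma to each of the $F^2$ subcells of side $D/F$, with $m'=m/(2F^2)$. The union of the resulting sets omits fewer than $m/2$ nodes of $U$.

If the union has fewer than $m/2$ nodes, then $|U|<m$, and we take $P=\emptyset$. Otherwise, let $P$ be the union, and let its head be the head of any one of its nonempty parts.

Each nonempty part has at least $m/(4F^2)$ nodes. Each task inside it costs at most

$$
\gamma'=\frac{A(D/F)^\alpha}{\sqrt{m'}}=\sqrt2\,AF^{1-\alpha}\frac{D^\alpha}{\sqrt m}.
$$

All gains within $U$ are at least $(2D)^{-\alpha}$. By Lemma 2, any node of $U$ can send one bit to the head of a part, with that part as listeners, at cost at most

$$
H=50\Big(2^{\alpha+1}F\frac{D^\alpha}{\sqrt m}+\gamma'\Big).
$$

To sum, each part first delivers its own sum to its head. That head then sends the sum, which has at most $b$ bits, to the head of $P$. To distribute a bit, the head of $P$ sends it to the head of each part, which distributes it within the part. Either task costs at most

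$$
F^2(\gamma'+bH)\le\Big(100\sqrt2\,bF^{3-\alpha}A+50\cdot2^{\alpha+1}bF^3\Big)\frac{D^\alpha}{\sqrt m}.
$$

Since $F^{\alpha-3}\ge300b$, the first term in parentheses is at most $A/2$. The second is at most $A/2$ by the definition of $A$. ∎
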